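\documentclass[11pt]{amsart}
\usepackage{hyperref}
\usepackage{anysize} \marginsize{1.3in}{1.3in}{1in}{1in}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\SO}{SO}
\renewcommand{\phi}{\varphi}

\title{The fibers of the period map of a Lagrangian fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bakker showed that the period map of a Lagrangian fibration of an irreducible hyperk\"ahler manifold is constant or generically finite. In this note we bound all of its fibers, as well as the locus where it is not quasi-finite. For a very general fibration with $b_2\geq 7$, in any dimension, this locus has codimension at least $2^{\lfloor (b_2-5)/2\rfloor}-1$. We also bound the locus of fibers having a given isogeny factor.
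\end{abstract}
\maketitle

Fix an irreducible compact hyperk\"ahler manifold $X$ of dimension $2n$, with symplectic form $\sigma$, and a Lagrangian fibration $f:X\to B=\PP^n$. A smooth base is necessarily a projective space \cite{Hwang,GL}, and for projective $f$ the recent preprint \cite{OAI} (see also \cite{Kim}) removes the smoothness assumption. Let $B^\circ\subset B$ be the set of \emph{all} regular values of $f$, and let $\phi:B^\circ\to S$ be the period map to the coarse moduli space of polarized abelian varieties. For $k\geq 1$ consider the closed subset
\[B_k=\{b\in B^\circ\mid \dim_b\phi^{-1}(\phi(b))\geq k\}.\]
Matsushita's conjecture, proven by Bakker \cite{Bakker}, says that $B_1\neq B^\circ$ unless $f$ is isotrivial, that is, unless $\phi$ is constant.

We write $h$ for the hyperplane class of $B$ and for its pullbacks. Let $h^\perp\subset H^2(X,\Q)$ be its orthogonal for the Beauville--Bogomolov--Fujiki form, and let $T\subset h^\perp/\Q h$ be the smallest rational Hodge substructure whose complexification contains $[\sigma]$. It is polarizable and irreducible, and for projective $X$ it is isomorphic to the rational transcendental lattice. We say a simple abelian variety $A$ is \emph{of Kuga--Satake type} if $T$ embeds in $H^1(A,\Q)\otimes H^1(A',\Q)$ for some abelian variety $A'$. We denote by $d$ the smallest dimension of such an $A$.

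Our main result is the following:

\begin{thm}\label{main}
Let $f:X\to\PP^n$ be a Lagrangian fibration of an irreducible hyperk\"ahler manifold, and let $k\geq 1$.
\begin{enumerate}
\item For every $b\in B_k$ there is a simple abelian variety $A$ of Kuga--Satake type such that $A^k$ is an isogeny factor of $X_b$. In particular, every fiber of $\phi$ has dimension at most $n/d$.
\item $B_k$ has codimension at least $k(d-1)$.
\end{enumerate}
\end{thm}

Part (1) implies the dichotomy above when applied to a very general $b$ (see Remark \ref{dichotomy}). At the other extreme $k=n$, it is the theorem of Kim--Laza--Martin \cite{KLM} that the fiber of an isotrivial fibration is isogenous to a power of an elliptic curve. Both bounds are attained by a non-isotrivial fibration with $d=2$ (Example \ref{sharp}). For very general $(X,f)$ the number $d$ is exponential in $b_2(X)$ (Corollary \ref{generic}). For instance, the period map of a very general fibration of $K3^{[n]}$ type is quasi-finite away from a subset of codimension at least $511$, whatever the value of $n$.

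The case $k=1$ of part (1) is in essence due to van Geemen and Voisin \cite{vGV}, who used it to prove Matsushita's conjecture for generic $T$. It shows that $B_1$ is empty if $n<d$. For $n\geq d$, the only general bound we know of in the literature is Bakker's $\codim B_1\geq 1$. Varvak \cite{Varvak} has since strengthened that result by determining the Mumford--Tate group of the very general fiber. Special fibers have been studied for linear systems on surfaces and for hyperplane sections of hypersurfaces, see Chen--Gounelas \cite{CG} and Faro--Gounelas \cite{FG}.

We will prove Theorem \ref{main} by following a fiber of $\phi$ into the discriminant. A constant cohomology class on the fibers of $f$ gives a rational section of $\Omega^1_{\PP^n}$. As this bundle is negative the section must have a pole, and over the pole an entire simple factor of the abelian variety degenerates. This can then be iterated.

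We may and do assume $X$ is projective. Indeed, the degenerate twistor deformations $X_t$ of $X$ \cite{Verbitsky,BDV} are fibered over $B$ with the same period map and have period $[\sigma]+th$, hence the same $T$. They are K\"ahler for small $t$. A rational class close to a K\"ahler class is orthogonal to $[\sigma]+th$ for some small $t$, and then $X_t$ is projective by \cite{Huybrechts}.

Fix a K\"ahler form $\kappa$ on $X$ with rational class. Set $\cR=R^1f_*\Q_X$, a constructible sheaf on $B$ with stalks $H^1(X_p,\Q)$. Its restriction $V$ to $B^\circ$ is a variation of Hodge structures polarized by $Q(\alpha,\beta)=\int_{X_b}\alpha\wedge\beta\wedge\kappa^{n-1}$, and we write $\|\cdot\|$ for the Hodge norm. Contraction with $\sigma$ gives an isomorphism $T_bB\to H^{1,0}(X_b)$, denoted $x\mapsto\sigma(x)$.

By a theorem of Matsushita \cite{Mat00}, every irreducible component of every fiber $X_p$ is Lagrangian. Thus $T$, being irreducible, maps to zero in the cohomology of a resolution of $X_p$. The kernel of pullback to the resolution has weights $\leq 1$, so
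\begin{equation}\label{vanish}
T\to H^2(X_p,\Q)\quad\text{is zero for all }p\in B.
\end{equation}
We need three properties of $\cR$.

\begin{lemma}\label{inj}
If $\Delta\subset B$ is a ball and $b\in\Delta\cap B^\circ$, then $H^1(f^{-1}(\Delta),\Q)\to H^1(X_b,\Q)$ is injective.
\end{lemma}
\begin{proof}
Let $\Delta^\circ=\Delta\cap B^\circ$. A class $\gamma$ in the kernel restricts on $f^{-1}(\Delta^\circ)$ to the pullback of some $\beta\in H^1(\Delta^\circ,\Q)$. The group $H_1(\Delta^\circ,\Q)$ is generated by the meridians of the divisorial components $D$ of $\Delta\smallsetminus\Delta^\circ$. A positive multiple of such a meridian is the image of the boundary of a small disk in $f^{-1}(\Delta)$, transverse to a component of $f^{-1}(D)$ dominating $D$. Hence $\beta=0$. As restriction from $f^{-1}(\Delta)$ to $f^{-1}(\Delta^\circ)$ is injective on $H^1$, we get $\gamma=0$.
\end{proof}

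The second property reflects Matsushita's isomorphism $R^1f_*\cO_X\cong\Omega^1_B$ \cite{Mat05}, but is easily proven directly. We use the Fubini--Study metric on $B$.

\begin{lemma}\label{forms}
Let $\Delta\subset B$ be a ball and $\gamma\in H^1(f^{-1}(\Delta),\C)$. The one-form $s(\gamma):x\mapsto Q(\gamma,\sigma(x))$ on $\Delta\cap B^\circ$ extends holomorphically to $\Delta$. Moreover, at every point of $\Delta\cap B^\circ$ we have
\[\|\gamma^{0,1}\|\leq C\,|s(\gamma)|,\]
where $C$ is independent of $\Delta$ and $\gamma$.
\end{lemma}
\begin{proof}
Represent $\gamma$ by a smooth closed form. Since $\sigma$ vanishes on the fibers, $s(\gamma)$ is up to sign the restriction of the closed current $f_*(\gamma\wedge\sigma\wedge\kappa^{n-1})$. The form $\gamma\wedge\sigma\wedge\kappa^{n-1}$ has components of type $(n+1,n)$ and $(n+2,n-1)$, and the latter pushes forward to zero. The current is therefore closed of type $(1,0)$, hence a holomorphic form.

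For $\alpha\in T_b^*B$ let $\xi_\alpha$ be the vector field on $X_b$ which is $\sigma$-dual to $f^*\alpha$. By compactness of $X$ we have $|\xi_\alpha|\leq C_1|\alpha|$ uniformly. For $x\in T_bB$ the function $\sigma(x)(\xi_\alpha)$ on $X_b$ is the constant $\pm\alpha(x)$, so $|x|\leq C_1|\sigma(x)|$ pointwise on $X_b$. The smooth fibers all have the same volume, and integrating gives $|x|\leq C\|\sigma(x)\|$. Now choose $x$ with $\sigma(x)=\overline{\gamma^{0,1}}$. Then $\|\gamma^{0,1}\|^2=|s(\gamma)(x)|\leq C|s(\gamma)|\,\|\gamma^{0,1}\|$.
\end{proof}

The third is a Hodge-theoretic form of the $\delta$-regularity of Lagrangian fibrations in the sense of Ng\^o (see \cite{AF,dCKS}). We include a proof.

\begin{lemma}\label{delta}
If $Z\subset B$ is an irreducible subvariety, then $\dim Z\leq\dim F^1H^1(X_p,\C)$ for general $p\in Z$.
\end{lemma}
\begin{proof}
Let $M$ be the disjoint union of resolutions of the components of $f^{-1}(Z)$, and construct $M'$ in the same way from $M\times_XM$. After shrinking $Z$ we may assume $Z$ is smooth and $M,M'$ are smooth over $Z$. The two projections $M'_p\rightrightarrows M_p$ can be completed to a hypercovering of $X_p$, so the weight one quotient of $H^1(X_p)$ is the equalizer of $H^1(M_p)\rightrightarrows H^1(M'_p)$ \cite[\S8]{Deligne}.

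By \eqref{vanish} the pullback of $\sigma$ vanishes on $M_p$ and on $M'_p$. Contraction therefore defines a map $T_pZ\to H^0(M_p,\Omega^1)$, which lands in the equalizer because the two pullbacks of $\sigma$ to $M'$ agree. This map is injective. Indeed, on a component of $M_p$ dominating a component of $X_p$, the general tangent space maps onto a Lagrangian subspace of the tangent space of $X$, and a lift of a nonzero vector of $T_pZ$ does not lie in that subspace.
\end{proof}

We now put these together. Let $Y$ be a smooth connected projective variety, $\iota:Y\to B$ a morphism, and $j:Y^\circ\hookrightarrow Y$ a dense Zariski open subset with $\iota(Y^\circ)\subset B^\circ$. Suppose we are given a polarized rational variation of Hodge structures $W$ \emph{on all of $Y$} whose restriction to $Y^\circ$ is a polarized subvariation of $\iota^*V$. Then $W$ is a subsheaf of $j_*\iota^*V$, and by Lemma \ref{inj} so is $\iota^{-1}\cR$. Define
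\[W'=W\cap\iota^{-1}\cR.\]
This is a constructible subsheaf of $W$. Its stalk at $y$ consists of the classes in $W_y$ which extend over the fiber $X_{\iota(y)}$.

For an irreducible closed subvariety $Z\subset Y$, choose a resolution $\hat Z\to Z$. We keep the same notation for pullbacks to $\hat Z$. On a dense Zariski open subset of $\hat Z$ the sheaf $W'$ is a local subsystem of $W$, and it extends uniquely to a local subsystem $W_Z\subset W$ on $\hat Z$. Since $W'$ is a subsheaf of a local system, $W'_z\subset W_{Z,z}$ for every $z\in\hat Z$.

\begin{prop}\label{key}
In the above situation:
\begin{enumerate}
\item Each $W'_y$ is a Hodge substructure of $W_y$, each $W_Z$ is a subvariation, and
\[\dim\iota(Z)\leq n-\tfrac12\rk(W/W_Z).\]
\item Suppose $\dim Z>0$, and let $U\subset W_{Z,\C}$ be a local subsystem of rank $r>0$ which is everywhere of Hodge type $(0,1)$. Then there are effective divisors $P,N$ on $\hat Z$ such that $[P]=rh+[N]$ in $H^2(\hat Z,\R)$ and $U_z\not\subset W'_{z,\C}$ for all $z\in P$.
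\end{enumerate}
\end{prop}
\begin{proof}
Let $y\in Y$ and $p=\iota(y)$. Choose a smooth curve through $y$ meeting $Y^\circ$, and let $V_{\lim}$ be the limit mixed Hodge structure of $\iota^*V$ along it at $y$. Both $W_y\to V_{\lim}$ and the specialization map $H^1(X_p,\Q)\to V_{\lim}$ are morphisms of mixed Hodge structures \cite{Steenbrink}. They are injective, and the intersection of their images is $W'_y$, since $y$ has arbitrarily small neighborhoods whose intersection with $Y^\circ$ is connected. Thus $W'_y$ is a Hodge substructure, and $W_Z$ is a subvariation by continuity. Furthermore $W_y/W'_y$ embeds in $V_{\lim}/H^1(X_p,\Q)$. As $\dim F^1V_{\lim}=n$, this gives
\[\dim F^1H^1(X_p,\C)\leq n-\tfrac12\dim(W_y/W'_y),\]
and (1) follows from Lemma \ref{delta}.

For (2), the formula $s(\gamma)=Q(\gamma,\sigma(-))$ defines a map $s:W\otimes\cO_{Y^\circ}\to\iota^*\Omega^1_B$. It is algebraic by the regularity of the Gauss--Manin connection, hence meromorphic on $Y$. If a local flat section $\gamma$ of $W_\C$ lies in $W'_{y,\C}$, then $s(\gamma)$ is holomorphic near $y$ by Lemma \ref{forms}. The inequality $\|\gamma^{0,1}\|\leq C|s(\gamma)|$ then holds at $y$ itself, because the Hodge decomposition and Hodge norm of $W$ are continuous on $Y$.

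A local section of $U$ is the pullback of a local flat section $\gamma$ of $W_\C$ on $Y$, and $\gamma$ lies in $W'_\C$ at the image of a general point of its domain in $\hat Z$. So $s(\gamma)$ can be pulled back to $\hat Z$. We obtain a meromorphic map $U\otimes\cO_{\hat Z}\to\iota^*\Omega^1_B$ which is holomorphic and fiberwise injective at every $z$ with $U_z\subset W'_{z,\C}$. By the Euler sequence, $\Omega^r_B$ is a subbundle of a direct sum of copies of $\cO_B(-r)$. Some coordinate of the $r$th exterior power of our map is therefore a nonzero meromorphic section of $(\det U)^\vee\otimes\iota^*\cO_B(-r)$. Let $N$ and $P$ be its divisors of zeros and poles. As $\det U$ is flat, $[N]-[P]=-rh$.
\end{proof}

The last ingredient concerns variations related to $T$. Part (3) below is a version of the level argument with which Bakker concludes the proof of his theorem.

\begin{lemma}\label{level}
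Let $W,L$ be polarizable rational variations of Hodge structures of type $\{(1,0),(0,1)\}$ on a smooth connected variety, admitting integral structures. Suppose $W$ embeds in $T\otimes L^\vee$. Then:
\begin{enumerate}
\item The local monodromy of $W$ at infinity is finite.
\item Every simple factor of every fiber of $W$ is the $H^1$ of an abelian variety of Kuga--Satake type.
\item If $W\neq 0$, then $W_\C$ has a nonzero local subsystem of type $(0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The weight zero part of a limit of $W$ has type $(0,0)$ and embeds in the weight zero part of the limit of $T\otimes L^\vee$. The latter is a sum of copies of $T(1)$ and has no Hodge classes. So every limit of $W$ is pure, which proves (1). A simple factor $H$ of $W_y$ is by semi-simplicity a quotient of $T\otimes L_y^\vee$, so $T$ embeds in $H\otimes L_y$. This is (2).

Each $\tau\in T_\C^\vee$ gives a flat map $\mu_\tau:W_\C\to L_\C^\vee$. If $W\neq 0$, then at any point $\tau\mapsto\mu_\tau$ is a nonzero morphism of rational Hodge structures, hence injective. Take $\tau\neq 0$ of type $(-2,0)$. Then $\mu_\tau\neq 0$, and $\mu_\tau$ kills $W^{0,1}$ for type reasons. The orthogonal of $\ker\mu_\tau$ for an alternating polarization is a nonzero local subsystem of $(W^{0,1})^\perp=W^{0,1}$.
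\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{vanish} and the Leray spectral sequence we have a natural map
\begin{equation}\label{leray}
T\to H^1(B,\cR).
\end{equation}

We start with (1). Let $F$ be an irreducible component through $b$ of the fiber of $\phi$, of dimension at least $k$. Increasing $k$, we may assume $\dim F=k$. After a generically finite base-change, the family over $F$ acquires a section and a level structure, and becomes trivial. We thus find $\iota:Y\to B$ as above, generically finite onto the closure of $F$, with $X\times_BY^\circ\cong Y^\circ\times X_b$. Take for $W$ the constant variation with fiber $H=H^1(X_b,\Q)$. Then $W'=\iota^{-1}\cR$, and \eqref{leray} yields
\begin{equation}\label{rho}
\rho:T\to H^1(Y,W')\to H^1(Y,\Q)\otimes H.
\end{equation}
Composed with the injection into $H^1(Y^\circ,\Q)\otimes H$, this is a K\"unneth component of the pullback along $Y^\circ\times X_b\to X$, which is the map considered in \cite{vGV}. In particular $\rho$ is a morphism of Hodge structures. The class $\rho(\sigma)$ is the $H^{1,0}$-valued holomorphic one-form $x\mapsto\sigma(d\iota(x))$, so it is nonzero.

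Choose an isotypic component $H_A\subset H$ such that the corresponding component $\rho_A$ of $\rho$ is nonzero. It is a sum of copies of $H^1(A,\Q)$ for a simple abelian variety $A$, and $A$ is of Kuga--Satake type as $\rho_A\neq 0$. Write $\rho_A(\sigma)=\sum\alpha_a\otimes e_a$ in a basis $e_a$ of $H_A^{1,0}$, and let $\eta=\sqrt{-1}\sum\alpha_a\wedge\overline{\alpha_a}$. This is a nonzero closed semipositive $(1,1)$-form on $Y$.

For an irreducible closed $Z\subset Y$, let $H(Z)\subset H_A$ be the smallest subspace such that the pullback of $\rho_A(T)$ to $\hat Z$ lies in $H^1(\hat Z,\Q)\otimes H(Z)$. It is a Hodge substructure, being the image of $T\otimes H_1(\hat Z,\Q)\to H_A$. It has the following properties:
\begin{itemize}
\item[(i)] $H(Z)\neq 0$ if $\eta|_Z\neq 0$.
\item[(ii)] $H(Z')\subset H(Z)$ if $Z'\subset Z$.
\item[(iii)] $H(Z)\subset W_Z$.
\end{itemize}
The first is clear. For the second, dominate $\hat Z'$ by a smooth projective variety mapping to $\hat Z$, and use that pullback along a surjection of such varieties is injective. The third holds because $\rho$ factors through $H^1(Y,W')$, while on $\hat Z$ the sheaf $W'$ is contained in the constant sheaf $W_Z$, which is a Hodge substructure of $H$ and so is stable under the projection to $H_A$.

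We claim there are irreducible subvarieties $Y=Z_0\supset Z_1\supset\dots\supset Z_{k-1}$ with $\dim Z_i=k-i$ such that
\[\int_{Z_i}\eta\wedge h^{k-i-1}>0\qquad\text{and}\qquad H(Z_0)\supsetneq H(Z_1)\supsetneq\dots\supsetneq H(Z_{k-1})\neq 0.\]
The inequality holds for $Z_0$ since $\iota$ is generically finite. Suppose $Z_i$ has been constructed, with $i\leq k-2$. By (i) and (iii) we may apply Proposition \ref{key}(2) to $U=H(Z_i)^{0,1}$. As $\eta$ and $h$ are semipositive, the resulting divisor $P$ satisfies
\[\int_P\eta\wedge h^{k-i-2}\geq r\int_{Z_i}\eta\wedge h^{k-i-1}>0.\]
Choose a component of $P$ on which the integral is positive, and let $Z_{i+1}$ be its image in $Z_i$. Since the integrand is pulled back from $Y$, the variety $Z_{i+1}$ has dimension $k-i-1$ and satisfies the required inequality. By construction $H(Z_i)\not\subset W'_y$ for $y\in Z_{i+1}$, so $H(Z_i)\not\subset W_{Z_{i+1}}$. By (ii) and (iii) we get $H(Z_{i+1})\subsetneq H(Z_i)$, and the claim follows. Thus $H(Y)$ contains $k$ copies of $H^1(A,\Q)$, which proves (1). We record that we have shown more precisely that
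\begin{equation}\label{rank}
\dim\operatorname{im}\big(T\otimes H_1(Y,\Q)\to H\big)\geq 2kd.
\end{equation}

We turn to (2). Let $\Sigma$ be an irreducible component of $B_k$. A component of dimension at least $k$ of a fiber of $\phi$ is contained in $B_k$, so the general fiber of $\phi|_\Sigma$ has dimension at least $k$. As before, we can find a smooth connected variety $Y^\circ$, a dominant generically finite map $\iota:Y^\circ\to\Sigma$, and a morphism $\psi:Y^\circ\to S'$ with connected fibers of dimension at least $k$, such that $X\times_BY^\circ$ is pulled back from an abelian scheme over $S'$. After shrinking, $S'$ is smooth and $\psi$ is the complement of a relative normal crossings divisor in a smooth projective family. Let $L_0$ be the pullback to $Y^\circ$ of the variation on the first cohomology of that family.

Restricting \eqref{leray} to the fibers of $\psi$ gives a map of local systems $T\to\psi^*R^1\psi_*\Q\otimes\iota^*V$, which on a general fiber is the map \eqref{rho}. It is therefore a morphism of variations $T\to L_0\otimes\iota^*V$. Let $L\subset L_0$ and $W\subset\iota^*V$ be the smallest subvariations such that it factors through $L\otimes W$. By \eqref{rank} we have $\rk W\geq 2kd$.

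By minimality $W$ is a quotient of $T\otimes L^\vee$ and $L$ is a quotient of $T\otimes W^\vee$, and by semi-simplicity both are also subvariations. By Lemma \ref{level}(1) their local monodromy is finite, so it becomes trivial on a finite \'etale cover of $Y^\circ$ carrying level three structures. Replace $Y^\circ$ by this cover, and let $Y$ be a smooth projective normal crossings compactification to which $\iota$ extends. Then $W$ and $L$ extend to polarized variations on $Y$ \cite[Theorem 9.5]{Griffiths}, and the embedding $W\subset T\otimes L^\vee$ extends as well.

We now construct irreducible subvarieties $Y=Z_0\supset Z_1\supset\cdots$ with
\begin{equation}\label{flag}
\dim Z_i=\dim\iota(Z_i)=\dim\Sigma-i\qquad\text{and}\qquad\rk(W/W_{Z_i})\geq 2id.
\end{equation}
Suppose $i<k$ and $W_{Z_i}\neq 0$. Note that $\dim Z_i>0$, as $\dim\Sigma\geq k$. By Lemma \ref{level}(3) applied to $W_{Z_i}$ on $\hat Z_i$, there is a local system $U$ as in Proposition \ref{key}(2). The resulting divisor $P$ has positive degree with respect to $h$. Let $Z_{i+1}\subset Z_i$ be the image of a component of positive degree; it satisfies the first condition in \eqref{flag}. If $z\in P$ lies over a general point $y\in Z_{i+1}$, then $W'_y\subsetneq W_{Z_i,z}$ are Hodge substructures of $W_y$. By Lemma \ref{level}(2) their dimensions differ by at least $2d$, which gives the second condition.

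The construction stops when $i=k$ or $W_{Z_i}=0$. In either case $i\leq k$ and $\rk(W/W_{Z_i})\geq 2kd$. Proposition \ref{key}(1) then gives $\dim\Sigma-k\leq n-kd$, as desired.
\end{proof}

\begin{remark}\label{dichotomy}
The very general fiber of a non-isotrivial $f$ has no factor of Kuga--Satake type, so Theorem \ref{main}(1) does imply that $\phi$ is generically finite. The argument for this is Bakker's. If there were such a factor, then $T\otimes V_b^\vee$ would have a substructure of level one at a Hodge generic point, and this would spread out over a finite \'etale cover of $B^\circ$. By Lemma \ref{level}(3), $V_\C$ would have a nonzero local subsystem of type $(0,1)$ on a Galois cover, and the largest one descends to $B^\circ$. Together with its conjugate it spans a real subvariation with flat Hodge filtration. But $V_\R$ is irreducible \cite[Lemma 5.5]{Voisin}, so $f$ would be isotrivial.
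\end{remark}

We now give some applications. The first two make Theorem \ref{main} explicit by bounding $d$ from below. By Zarhin \cite{Zarhin}, the algebra $K=\End(T)$ of Hodge endomorphisms is a totally real or CM field, and the Hodge group of $T$ is respectively the special orthogonal or the unitary group of $T$ as a $K$-vector space.

\begin{cor}\label{generic}
Suppose $\End(T)=\Q$ and $t=\rk T\geq 5$, and set $m=2^{\lfloor(t-3)/2\rfloor}$. Then every fiber of $\phi$ has dimension at most $n/m$, and $\codim B_k\geq k(m-1)$ for all $k$. If $b_2(X)\geq 7$, this applies to a very general deformation of $(X,f)$, with $m=2^{\lfloor(b_2(X)-5)/2\rfloor}$.
\end{cor}
\begin{proof}
The Hodge group of $T$ is $\SO(T)$. In this case van Geemen and Voisin \cite{vGV} show that a simple abelian variety $A$ of Kuga--Satake type is an isogeny factor of the Kuga--Satake variety of $T$. Hence $H^1(A,\C)$ is a sum of spin or half-spin representations, and $2\dim A\geq 2^{\lfloor(t-1)/2\rfloor}$. Thus $d\geq m$. The fibration deforms along the locus where $h$ remains a Hodge class \cite{Mat16}, and by the local Torelli theorem a very general point of this locus has $T=h^\perp/\Q h$ and $\End(T)=\Q$.
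\end{proof}

\begin{cor}\label{half}
Suppose $\rk T\geq 5$ and $\End(T)$ contains no imaginary quadratic field (the latter is automatic if $\rk T$ is odd). Then every fiber of $\phi$ has dimension at most $n/2$, and $\codim B_k\geq k$ for all $k$.
\end{cor}
\begin{proof}
We must show that no elliptic curve $E$ is of Kuga--Satake type. Suppose otherwise, and let $H=H^1(E,\Q)$. The largest substructure $N\subset T\otimes H$ of level one is then nonzero, and it is proper as $T\otimes H$ has level three.

If $E$ has complex multiplication by $K'$, then $N$ is stable under $K'$, and $H\otimes K'$ is a sum of two conjugate eigenlines. Decomposing $N\otimes K'$ accordingly, we see that $T\otimes K'$ is reducible under the Hodge group. Hence $\End(T)\otimes K'$ is not a field, so $K'$ embeds in $\End(T)$.

Otherwise the Hodge group of $H$ is $\mathrm{SL}_2$. As $T\otimes H$ is reducible, the Hodge group of $T\oplus H$ is not the product of the two Hodge groups, so $\mathfrak{sl}_2$ is a factor over $\Q$ of the Hodge Lie algebra of $T$. By Zarhin's description, this forces $\End(T)$ to be imaginary quadratic, or else $\End(T)=\Q$ and $\rk T\leq 4$.
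\end{proof}

Proposition \ref{key} also controls subvarieties along which only part of the fiber is constant, with no hypothesis on $T$:

\begin{cor}\label{factor}
Let $A$ be an abelian variety with $\ell$ simple isogeny factors, counted with multiplicity. Let $\Sigma\subset B^\circ$ be an irreducible subvariety such that $A$ is an isogeny factor of $X_b$ for all $b\in\Sigma$. Then $\codim\Sigma\geq\dim A-\ell$.
\end{cor}
\begin{proof}
There is a smooth projective $Y$, generically finite over the closure of $\Sigma$, such that the constant variation $W=H^1(A,\Q)$ embeds in $\iota^*V$ on a dense open subset. As long as $W_{Z_i}\neq 0$ and $\dim Z_i>0$, apply Proposition \ref{key}(2) to $U=W_{Z_i}^{0,1}$. As in the proof of Theorem \ref{main}(2), we obtain $Y=Z_0\supset Z_1\supset\cdots$ with $\dim Z_i=\dim\iota(Z_i)=\dim\Sigma-i$ and with the Hodge substructures $W_{Z_i}\subset H^1(A,\Q)$ strictly decreasing. This stops at some $i\leq\ell$. If $W_{Z_i}=0$, then $\dim\Sigma-i\leq n-\dim A$ by Proposition \ref{key}(1). If $Z_i$ is a point, the same inequality holds since $\dim A\leq n$.
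\end{proof}

\begin{eg}\label{sharp}
Let $g$ be a very general binary sextic, and consider the K3 double plane
\[w^2=x^5z+g(y,z).\]
Its Beauville--Mukai system is a non-isotrivial Lagrangian fibration with $n=2$, whose smooth fibers are the Jacobians of the curves lying over lines. The curves over the lines $y=cz$ with $g(c,1)\neq 0$ are all isomorphic to $w^2=x^5+1$, which has simple Jacobian. So $\phi$ contracts a curve, and equality holds in Corollary \ref{factor}.

The automorphism $x\mapsto\zeta_5x$ shows that $K=\End(T)$ contains $\Q(\zeta_5)$. These surfaces have four moduli, so $\dim_KT\geq 5$, and as $\rk T\leq 21$ we get $K=\Q(\zeta_5)$. This field has no imaginary quadratic subfield, so $d\geq 2$ by the proof of Corollary \ref{half}. Thus $d=2$, and both bounds in Theorem \ref{main} are equalities for $k=1$.
\end{eg}

\begin{eg}\label{cubic}
Non-isotrivial fibrations can have period fibers of dimension greater than one. Take a smooth cubic fourfold $g(x_0,\dots,x_3)+x_4^3+x_5^3=0$. The intermediate Jacobians of its smooth hyperplane sections compactify to a Lagrangian fibration over $\PP^5$ \cite{Sacca}. The hyperplanes involving only $x_0,\dots,x_3$ form a $\PP^3$, and the corresponding sections depend only on a plane cubic, hence on one modulus. So $\codim B_2\leq 2$.
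\end{eg}

Two natural questions are left open. When $d=1$, Theorem \ref{main}(2) says nothing, and we do not know whether the conclusion of Corollary \ref{half} holds for every non-isotrivial fibration; by the two examples, the bound $\codim B_k\geq k$ would be optimal for $k=1,2$. Nor do we know whether $B_1$ is empty for a very general fibration when $n\geq d$.

\end{document}
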